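\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sL}{\mathsf L}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sP}{\mathsf P}
\newcommand{\sO}{\mathsf O}
\newcommand{\sF}{\mathsf F}
\newcommand{\PE}{\mathsf S^\bullet}
\newcommand{\cU}{\mathcal U}
\newcommand{\M}{\mathscr M}
\newcommand{\N}{\mathscr N}
\newcommand{\bw}{\mathbf w}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\vir}{\mathrm{vir}}

\title{The M2--Brane Index of\\ Toric Noncommutative Crepant Resolutions}
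\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine how the K-theoretic Donaldson--Thomas partition function of a toric
noncommutative crepant resolution depends on the toric parameters. For every consistent
brane tiling, every framing and every stability chamber, it is the product of two factors.
One is an explicit plethystic exponential attached to the boundary of the toric diagram.
The other depends only on the weight of the superpotential. When there are no compact
divisors we obtain both in closed form. This proves Cirafici's conjectures for the conifold
and for $\C^3/\Z_2\times\Z_2$, and extends them to all generalized conifolds, to any rank
and to all chambers.
\end{abstract}

\tableofcontents

\section{Introduction}

Supersymmetric indices are among the few quantities in M-theory that can be computed
exactly. Nekrasov and Okounkov \cite{NO} proposed that, on the product of a Calabi--Yau
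threefold with $\C^2$, the contribution of M2 branes is given by the K-theoretic
Donaldson--Thomas theory of the threefold. A singular toric threefold can be replaced by a
noncommutative crepant resolution, and the index then becomes a sum over pyramid partitions
\cite{Sz,MR1}. Each partition is weighted by a rational function of three toric parameters.
Since the moduli spaces are not compact, the sum depends on all three, and not only on the
weight $\kappa$ of the holomorphic volume form.

Cirafici \cite{C} set up this problem and conjectured closed formulas for the conifold, for
$\C^2/\Z_n\times\C$ and for $\C^3/\Z_2\times\Z_2$. For $\C^3/\Z_3$, whose resolution has a
compact divisor, he gave the first few terms. Fourfold versions appear in \cite{CKM,ST,KN},
and the two orbifold formulas would follow from the fourfold conjecture of \cite{CKM}.
Thimm \cite{Th} proved the formula for $\C^2/\Z_n\times\C$ by extending Okounkov's argument
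for $\C^3$ \cite{Ok}. He also showed how to split off the degree zero series of a resolution
from an orbifold series, and he listed $\Z_2\times\Z_2$ as an open case. We know of no
earlier proof for that case or for the conifold.

More is known about invariants which depend on $\kappa$ alone. The motivic invariants of all
toric singularities without compact divisors were computed in \cite{MMNS,MN,MR2}. For general
toric quivers Descombes \cite{De} related the cohomological invariants to the limits of the
K-theoretic sum in which the toric parameters go to zero or infinity. These limits do not by
themselves determine the rational functions.

In this note we find the rational functions. Write $[w]=w^{1/2}-w^{-1/2}$ and let $\PE$ be
the plethystic exponential. Theorem~\ref{main} states that for any consistent brane tiling,
framing vector $\bw$ and stability parameter $\theta$,
\begin{equation}\label{intro}
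\sZ^\theta_\bw=\PE\Big(-\sum_{\theta(d)\le0}\frac{[\kappa^{\bw\cdot d}]}{[\kappa]}\,
\Omega^\infty_d(t)\,q^d\Big)\cdot\sZ^{\theta,c}_\bw(\kappa)\,.
\end{equation}
The functions $\Omega^\infty_d$ are given in \eqref{Ominf} as a sum over the sides of the
toric diagram. Compact divisors are allowed. The factor $\sZ^c$ can be read off from any one
refined limit, so the results on refined invariants now determine the full index. Without
compact divisors this gives the closed formula of Theorem~\ref{closed}, which contains the
two remaining conjectures of \cite{C}. It also covers wall-crossing and higher rank, both
raised as open problems in \cite{C}.

The proof rests on the rigidity principle of \cite{NO,Ok,Ar}: a bounded function without
poles is constant. The poles come from the noncompact lines of the threefold. For each line
we choose a stability condition which isolates a copy of $\C^2/\Z_K\times\C$ inside the
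module category, and we show that this copy accounts for the whole pole. Thimm's theorem then
evaluates it. The dimension vectors attached to a line, and the idea of separating modules
according to whether its coordinate is invertible or nilpotent, are taken from \cite{De}.

Section 2 defines the index. Section 3 discusses its wall-crossing and its poles. Section 4
proves \eqref{intro}, and Section 5 applies it to the conifold and to orbifolds. Section 6
lists what remains open.

\section{The M2--brane index for toric quivers}

In this Section we fix notation and state the known results on which Theorem~\ref{main}
relies.

\subsection{Brane tilings and noncommutative crepant resolutions}

Let $\mathsf Q$ be a quiver drawn on a real two-torus so that each face is bounded by an
oriented cycle. The superpotential $\mathsf W$ is the sum of the clockwise faces minus the sum
of the anticlockwise ones, and $\sA=\C\mathsf Q/\langle\partial\mathsf W\rangle$. We assume
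that the tiling is consistent, so that $\sA$ is a noncommutative crepant resolution of its
center. We write $e_i$ for the dimension vector of the simple module $\mathsf D_i$ at the
node $i$, and set
\[
\delta=\sum_ie_i\,,\qquad |d|=\sum_id_i\,,\qquad
\chi_{\mathsf Q}(d,d')=\sum_id_id'_i-\sum_ad_{s(a)}d'_{t(a)}\,.
\]

Let $\T$ be the torus of rescalings $t_a$ of the arrows under which all faces have the same
weight $\kappa$, and let $\sL$ be its character lattice. Let $\sL_{ij}\subset\sL$ be the set
of weights of walks from $i$ to $j$, where an arrow traversed backwards has weight $t_a^{-1}$.
The lattice $\sL_0=\sL_{ii}$ has rank three, and $\sL_0/\kappa^\Z$ is the first homology of
the two-torus.

A perfect matching is a set of arrows which meets each face once. Counting its arrows defines
a homomorphism $p:\sL\to\Z$ with $p(\kappa)=1$. The toric diagram is the convex hull of the
restrictions of these homomorphisms to $\sL_0$. We use the following standard properties of
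consistent tilings \cite{Br,MR1,Da,IU}; see \cite{Bo} for a survey.

\begin{itemize}
\item[(T1)] Every lattice point of the diagram comes from a perfect matching. Every corner
comes from exactly one, called a corner matching.

\item[(T2)] Two paths from $i$ to $j$ are equal in $\sA$ if and only if they have the same
weight. An element $w\in\sL_{ij}$ is the weight of a path if and only if $p(w)\ge0$ for all
corner matchings $p$. The sum of the corner matchings is positive on every cycle.

\item[(T3)] For finite dimensional modules $E$ and $F$, the groups $\Ext^\bullet(E,F)$ are
the cohomology of a complex $C(E,F)$ in degrees $0,\dots,3$,
\[
\bigoplus_i\Hom(E_i,F_i)\to\bigoplus_at_a\Hom(E_{s(a)},F_{t(a)})\to
\bigoplus_a\frac{\kappa}{t_a}\Hom(E_{t(a)},F_{s(a)})\to\kappa\bigoplus_i\Hom(E_i,F_i)\,,
\]
whose differentials are polynomial in the arrows. Moreover
$\Ext^j(E,F)\cong\Ext^{3-j}(F,E)^*$.
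\end{itemize}

Each weight of a cycle defines a central element of $\sA$, the sum over all nodes of the cycle
of that weight. The extremal rays of the cone of these weights correspond to the sides $z$ of
the diagram. We denote by $t_z$ the primitive weight on such a ray, by $v_z$ the central
element, and by $K_z$ the lattice length of the side. The integer $p(t_z)$ is the lattice
distance of $p$ from the side $z$.

A module is nilpotent if all its composition factors are of the form $\mathsf D_i$, or
equivalently if all cycles act nilpotently. Some power of any cycle is a product of the $v_z$.
Hence a module is nilpotent as soon as every $v_z$ acts nilpotently.

\subsection{BPS states and localization}

Fix $\bw\in\mathbb N^{\mathsf Q_0}$ and a real linear function $\theta$ of the dimension
vector. A framed representation is a representation $E$ of $\mathsf Q$ with $\bw_i$ vectors in
each $E_i$. We call it stable if
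\begin{itemize}
\item $\theta(E')\le0$ for every subrepresentation $E'$;
\item $\theta(E/E')>0$ for every proper subrepresentation $E'$ containing the framing vectors.
\end{itemize}
For $\theta=0$ these are the cyclic representations. For generic $\theta$ one obtains the
chambers of \cite{NN}.

The stable framed representations of dimension $d$ form a smooth variety $\widetilde\M$ of
dimension $D=\bw\cdot d-\chi_{\mathsf Q}(d,d)$. It is projective over the affine quotient
\cite{Ki}, whose functions are generated by traces of cycles. In particular the nilpotent
locus is projective. The $\sA$-modules form the critical locus $\M=\M^\theta(d,\bw)$ of
$\mathrm{Tr}\,\mathsf W$. If $V$ is the universal module, then
\begin{equation}\label{Tvir}
T^\vir=T\widetilde\M-\kappa\,T^*\widetilde\M=\sum_i\bw_i(V_i-\kappa V_i^*)-C(V,V)\,.
\end{equation}
The symmetrized virtual structure sheaf
$\widehat{\mathcal O}^\vir=\mathcal O^\vir\otimes\mathcal K_\vir^{1/2}$ is represented by the
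complex of differential forms with differential $d\,\mathrm{Tr}\,\mathsf W\wedge$. With the
notation $\Lambda_{-y}=\sum_j(-y)^j\Lambda^j$ this gives
\begin{equation}\label{chiy}
\chi(\M,\widehat{\mathcal O}^\vir)=(-\kappa^{1/2})^{-D}\,
\chi\big(\widetilde\M,\Lambda_{-\kappa}T^*\widetilde\M\big)\,.
\end{equation}
The partition function is
\begin{equation}\label{Zdef}
\sZ^\theta_\bw=\sum_d(-1)^{\bw\cdot d}\,
\chi\big(\M^\theta(d,\bw),\widehat{\mathcal O}^\vir\big)\,q^d\,.
\end{equation}
We omit $\theta$ when it is zero. An isolated reduced fixed point with tangent weights $w$
contributes $\prod\phi(w)$ to \eqref{chiy}, where
\[
\phi(w)=\frac{[\kappa/w]}{[w]}\,,\qquad \phi(0)=-\kappa^{1/2},\qquad
\phi(\infty)=-\kappa^{-1/2}.
\]
Thus $\sZ_{e_0}$ is the sum over pyramid partitions studied in \cite{C}. The counting
variables used there for orbifolds differ from ours by the sign of $q_0$.

In $\PE f=\exp\sum_nf(t^n,q^n)/n$ it is understood that $\kappa^{1/2}$ is replaced by
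$\kappa^{n/2}$. For a series $\Omega=\sum_{d\ne0}\Omega_dq^d$ we abbreviate
\begin{equation}
\sP^\theta_\bw[\Omega]=\PE\Big(-\sum_{\theta(d)\le0}
\frac{[\kappa^{\bw\cdot d}]}{[\kappa]}\,\Omega_d\,q^d\Big)\,.
\end{equation}
The M-theory variables $t_4=q^\delta\kappa^{-1/2}$ and $t_5=q^{-\delta}\kappa^{-1/2}$ enter
through the expansion
\begin{equation}\label{t45}
\frac1{[t_4][t_5]}=-\sum_{n\ge1}\frac{[\kappa^n]}{[\kappa]}\,q^{n\delta}.
\end{equation}

\subsection{Smooth resolutions and A-fibered singularities}

By clearing denominators one checks that, when $abc=\kappa$,
\[
\phi(a)\phi(b)\phi(c)=\phi(a)+\phi(b)+\phi(c)+\kappa^{1/2}+\kappa^{-1/2},\qquad
\phi(a)+\phi(a^{-1})=-\kappa^{1/2}-\kappa^{-1/2}.
\]
Let $Y$ be a smooth toric crepant resolution, given by a triangulation of the diagram. Sum the
first identity over the triangles, taking for $a,b,c$ the tangent weights at the corresponding
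fixed point. An internal edge carries two opposite weights, and a boundary edge on the side $z$
carries $t_z$. If the diagram has $g$ interior lattice points, Euler's formula gives
\begin{equation}\label{OmY}
\Omega_Y:=\sum_{Y^\T}\phi(a)\phi(b)\phi(c)
=\sum_zK_z\,\phi(t_z)+(1-g)(\kappa^{1/2}+\kappa^{-1/2})\,.
\end{equation}

For variables $u_k$ indexed by $k\in\Z_K$, put
\[
\Delta_K(u)=\sum_{k\in\Z_K}\ \sum_{l\ge1}u_ku_{k+1}\cdots u_{k+l-1}\,.
\]
This series contains each positive real root of affine type $A_{K-1}$ once, and each positive
imaginary root $K$ times.

Consider $\C^2/\Z_K\times\C$, with toric weights $\tau_1,\tau_2,\tau_3$ and counting variables
$u_k$. The main theorem of \cite{Th}, which for $K=1$ is due to Okounkov \cite{Ok}, says that
its partition function framed at the node $k$ is $\sP_{e_k}[\Omega^{(K)}]$, where
\begin{equation}\label{thimm}
\Omega^{(K)}=\phi(\tau_3)\,\Delta_K(u)+
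\big(\phi(\tau_1^K)+\phi(\tau_2^K)+\kappa^{1/2}+\kappa^{-1/2}\big)
\sum_{n\ge1}(u_0\cdots u_{K-1})^n .
\end{equation}
We have rewritten the formula using \eqref{t45} and \eqref{OmY}. It is stated in \cite{Th} for
$k=0$, and the other framings follow by cyclic symmetry.

\section{Wall-crossing and poles}

In this Section we express all the partition functions \eqref{Zdef} through a single series,
and we locate its poles.

\subsection{Framings and chambers}

The identities below have the same form as the motivic ones of \cite{Re,ER,KS,Mo}. General
frameworks for K-theoretic wall-crossing are developed in \cite{KLT,KM}. We need only a simple
case, because \eqref{chiy} does not involve the superpotential, and we derive it directly by
non-abelian localization \cite{Te,TW}.

Let $R_d$ be the space of representations of $\mathsf Q$, with gauge group $G_d$ and Lie algebra
$\mathfrak g_d$. Let $R_d^{ss}$ be the semistable locus for the slope $\theta(d)/|d|$. For a
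formal variable $y$ define
\[
h_d=\chi\big(R_d^{ss},\Lambda_{-y}(R_d^*-\mathfrak g_d^*)\big)^{G_d},\qquad
\cU_\mu=1+\sum_{d\ne0,\ \theta(d)=\mu|d|}(-y^{1/2})^{\chi_{\mathsf Q}(d,d)}\,h_d\,q^d .
\]
For each power of $y$ the invariant cohomology is a finite module over $\C[R_d]^{G_d}$, which is
positively graded by (T2). Its character is therefore a rational function on $\T$. We write
$\cU$ for the series obtained when $\theta=0$, and we multiply series by the rule
\[
q^d*q^{d'}=(-y^{1/2})^{\chi_{\mathsf Q}(d',d)-\chi_{\mathsf Q}(d,d')}\,q^{d+d'}.
\]
The symbols $\cU_{>0}$, $\cU_{<0}$ and $\cU_{\le0}$ denote the products of the $\cU_\mu$ over the
indicated slopes, in decreasing order.

\begin{proposition}\label{wc}
We have $\cU=\cU_{>0}*\cU_0*\cU_{<0}$. All these series can be evaluated at $y=\kappa$, and then
\begin{equation}\label{framed}
\sZ^\theta_\bw=\cU_{\le0}(\kappa^{-\bw/2}q)*\cU_{\le0}(\kappa^{\bw/2}q)^{-1}.
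\end{equation}
\end{proposition}

\begin{proof}
The representations of Harder--Narasimhan type $(d_1,\dots,d_s)$ form a smooth stratum
$G_d\times_P(B\times R_+)$. Here $B=\prod_kR^{ss}_{d_k}$, the space $R_+$ consists of the strictly
block triangular representations, and $P$ is a parabolic subgroup with Levi factor
$L=\prod_kG_{d_k}$ and nilradical $\mathfrak n$. The strata can be removed one at a time, each
being closed in what remains \cite{Re}. The normal bundle $N$ of the stratum has rank
$r=-\sum_{k<l}\chi_{\mathsf Q}(d_k,d_l)$. A central cocharacter of $L$ acts trivially on $B$, with
positive weights on $R_+$ and $\mathfrak n$, and with negative weights on $N$.

Filter the local cohomology along the stratum by the order of the pole. The contribution of the
stratum to the invariant Euler characteristic of a bundle $\mathcal E$ is then \cite{Te,TW}
\[
(-1)^r\chi\big(B,\ \mathcal E\otimes\det N\otimes\mathrm{Sym}(N\oplus R_+^*)\otimes
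\Lambda_{-1}\mathfrak n^*\big)^L .
\]
On $B$ we have
\[
R_d^*-\mathfrak g_d^*=\sum_k(R_{d_k}^*-\mathfrak g_{d_k}^*)+(R_+^*-\mathfrak n^*)+N^*,
\qquad \Lambda^jN^*\otimes\det N=\Lambda^{r-j}N\,.
\]
For $\mathcal E=\Lambda_{-y}(R_d^*-\mathfrak g_d^*)$ all weights of the central cocharacter are
therefore nonpositive. Weight zero requires $j=r$ and no further factor of $N$, $R_+^*$ or
$\mathfrak n^*$. So the stratum contributes $y^r\prod_kh_{d_k}$. Summing over the strata proves
the first identity.

Now apply this identity to the framed quiver, which has the same cycles. Bound $|d|$, and use the
slope $(\theta(d)-\epsilon|d|)/(|d|+\ell d_\infty)$, where $d_\infty$ is the dimension at the
framing node, $\epsilon>0$ is small and $\ell$ is large. The semistable objects with
$d_\infty=1$ are then the stable framed representations, and their stack is
$\widetilde\M\times B\C^*$. Put
\[
\widehat Z=\sum_d(-y^{1/2})^{-D}\chi(\widetilde\M,\Lambda_{-y}T^*\widetilde\M)\,q^{(d,1)} .
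\]
Up to the factor $-y^{1/2}/(1-y)$, the part of the total series with $d_\infty=1$ is
$\cU_{>0}*\widehat Z*\cU_{\le0}$. It does not depend on $\theta$, and for $\theta(d)=|d|$ it
equals $\cU*q^{(0,1)}$. Hence $\widehat Z=\cU_{\le0}*q^{(0,1)}*\cU_{\le0}^{-1}$. In
$q^d*q^{(0,1)}*q^{d'}$ the framing produces the factor $(-y^{1/2})^{\bw\cdot(d'-d)}$. After
including the sign in \eqref{Zdef}, this is \eqref{framed} with $y$ in place of $\kappa$.

Let $Z_i$ be the part of the framed series for $\bw=e_i$ supported on $\theta(d)=0$. We have shown
that $\mathcal V=\cU_0$ solves
\begin{equation}\label{rec}
\mathcal V(y^{-e_i/2}q)=Z_i*\mathcal V(y^{e_i/2}q)\qquad\text{for all nodes }i.
\end{equation}
If $d_i>0$, this expresses $[y^{d_i}]\,\mathcal V_d$ through $Z_i$ and lower coefficients of
$\mathcal V$. The coefficients of $Z_i$ are Laurent polynomials in $y^{1/2}$. So the only
denominators involving $y$ are the $[y^n]$, and we may set $y=\kappa$. The same holds for
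$\cU_\mu$, after replacing $\theta(d)$ by $\theta(d)-\mu|d|$.
\end{proof}

From now on $y=\kappa$. The proof is unchanged if the framing vectors carry toric weights of their
own, so the index does not depend on such weights. For $\C^3$ this is known from \cite{FMR}.

\subsection{Poles and rigidity}

For a primitive character $m\in\sL$ let $\T_m$ be its kernel. We say that a function is
\emph{regular at $m$} if it lies in the ring generated by $\Q(\kappa^{1/2})$, by $\sL$, and by the
$(1-w)^{-1}$ with $w\in\sL$ not a power of $m$. We say that it is \emph{bounded} if it has a finite
limit along every generic one-parameter subgroup of $\T_\kappa$. Both terms apply to series
coefficient by coefficient.

A function which is regular at every $m$ is a Laurent polynomial over $\Q(\kappa^{1/2})$. If it is
also bounded, it depends only on $\kappa$. This is the rigidity principle.

\begin{lemma}\label{poles}
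\begin{itemize}
\item[(a)] If $\N\subset\M^{\T_m}$ is open, closed and proper, the contribution of $\N^\T$ to the
index is regular at $m$.
\item[(b)] The series $\cU$ is bounded, and it is regular at every $m$ other than the $t_z^{\pm1}$.
\item[(c)] If $v_z$ is nilpotent on all semistable $\sA$-modules of slope $\mu$, then $\cU_\mu$ is
regular at $t_z$.
\end{itemize}
\end{lemma}

\begin{proof}
Invert the $1-w$ with $w$ nontrivial on $\T_m$. By the localization theorem \cite{Tn},
$\widehat{\mathcal O}^\vir$ is then the pushforward of a unique class on $\M^{\T_m}$. The part of
this class on the proper scheme $\N$ has an Euler characteristic with no other denominators.
Localizing further identifies it with the contribution of $\N^\T$. This proves (a).

If $m\ne t_z^{\pm1}$, then $\T_m$ rescales the eigenvalues of $v_z$, so they vanish on $\M^{\T_m}$.
In the situations of (b) and (c) the relevant $\T_m$-fixed modules are therefore nilpotent, and
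$\M^{\T_m}$ is proper. Regularity follows from (a) and the recursion \eqref{rec}.

For boundedness, localize the right hand side of \eqref{chiy} to the proper scheme
$\widetilde\M^\T$. A Chern root $x$ of the normal bundle, of weight $w$, contributes the factor
$(1-\kappa w^{-1}e^{-x})/(1-w^{-1}e^{-x})$. Its Taylor coefficients in $x$ are bounded. Now use
\eqref{rec} again.
\end{proof}

\section{General toric singularities}

It remains to find the singularity of $\cU$ at each $t_z$. In Sections 4.1 and 4.2 we fix a side
$z$ and write $v=v_z$, $K=K_z$ and $\T_z=\ker t_z$.

\subsection{Geometry and representation theory}

\paragraph{Colors.}
Let $p_1$ and $p_2$ be the corner matchings at the ends of the side. The diagram has a unimodular
triangulation, so by (T1) there is a perfect matching $p_3$ with $p_3(t_z)=1$. The map
$(p_1,p_2,p_3)$ identifies $\sL_0$ with
\[
\{(n_1,n_2,n_3)\in\Z^3:\ n_1\equiv n_2\bmod K\}\,.
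\]
We can therefore color the nodes by elements of $\Z_K$ in such a way that
\[
\col t(a)-\col s(a)=p_1(a)-p_2(a)\,.
\]
All the other corner matchings are positive on $t_z$. Hence (T2) gives:
\begin{itemize}
\item[$(\star)$] If $n_1,n_2\ge0$ and $n_1-n_2\equiv\col j-\col i$, there is a path from $i$ to $j$
with $p_1=n_1$ and $p_2=n_2$. It is unique in $\sA$ up to powers of $v$.
\end{itemize}
A cycle with $(p_1,p_2)=(K,0)$ passes through every color, so all colors occur. We put
\[
\alpha_k=\alpha^z_k=\sum_{\col i=k}e_i
\]
and call a dimension vector \emph{balanced} if it is a combination of the $\alpha_k$. These are the
vectors attached in \cite{De} to the strips between parallel zig-zag paths.

\paragraph{An orbifold chart.}
Grade $\C[\xi]=\C[\xi_1,\xi_2,\xi_3]$ by $\Z_K$, with degrees $1,-1,0$. Its graded modules are the
sheaves on the orbifold $\C^2/\Z_K\times\C$. A graded module $U$ defines an $\sA$-module by
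\[
\Phi(U)_i=U_{\col i}\,,\qquad a\mapsto\xi_1^{p_1(a)}\xi_2^{p_2(a)}\xi_3^{p_3(a)}.
\]
The element $v$ acts as $\xi_3$. By $(\star)$, the paths from $i$ to $j$ in $\sA[v^{-1}]$ span the
part of $\C[\xi][\xi_3^{-1}]$ of degree $\col j-\col i$. Thus every module on which $v$ is invertible
is of the form $\Phi(U)$, and in particular it is balanced.

Let $\tau_1,\tau_2,\tau_3$ be the basis of $\sL_0\otimes\Q$ dual to $p_1,p_2,p_3$. Then
$\tau_3=t_z$ and $\tau_1\tau_2\tau_3=\kappa$. The weights $t_a\prod_r\tau_r^{-p_r(a)}$ multiply to
one along any closed walk, so they define a gauge transformation. Hence, on a finite cover of $\T$,
the functor $\Phi$ intertwines the toric action with $\xi_r\mapsto\tau_r\xi_r$.

We call an arrow \emph{null} if it lies in none of $p_1,p_2,p_3$.

\begin{lemma}\label{ff}
Any two nodes of the same color are joined by a walk of null arrows. The functor $\Phi$ is fully
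faithful.
\end{lemma}

\begin{proof}
By $(\star)$, two nodes of the same color lie on a cycle which avoids $p_1$ and $p_2$. Split it into
simple cycles. Each has weight $t_z^n$ with $n\ge1$. A simple closed curve on the torus has primitive
or zero homology class, so $n=1$. Each simple cycle therefore contains exactly one arrow of $p_3$.
Its other arrows are null and connect all its nodes. This proves the first claim. It also shows that
each color contains an arrow which acts as $\xi_3$.

We show next that some arrow starting at color $k$ acts as $\xi_1$. A cycle with $(p_1,p_2)=(K,0)$
leaves this color along an arrow $a\in p_1\setminus p_2$. Suppose that every arrow of
$p_1\setminus p_2$ starting at color $k$ lies in $p_3$. The paths $av$ and $va$ are equal in $\sA$.
So they are connected by a chain of moves, each of which replaces the complement of an arrow in one
face by its complement in the adjacent face. Every path in the chain avoids $p_2$ and has exactly one
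arrow of $p_1$, which starts at color $k$. Let $\nu$ be the number of arrows of $p_3$ traversed before
that arrow.

A move which does not involve that arrow preserves $\nu$, since the two exchanged paths have the same
weight. In a move which involves it, the arrow of $p_1$ in each of the two faces is also the only
arrow of $p_3$ in that face, so again $\nu$ is preserved. But $\nu$ is $1$ at one end of the chain and
$0$ at the other, a contradiction. The same argument applies to $\xi_2$.

Now let $(f_i):\Phi(U)\to\Phi(U')$ be a morphism. Null arrows act as the identity, so $f_i$ depends
only on $\col i$. The arrows just found show that $f$ commutes with $\xi_1,\xi_2,\xi_3$.
\end{proof}

For $\xi\in\C^3$ let $\sO_\xi$ be the module of dimension $\delta$ on which each arrow acts by its
monomial evaluated at $\xi$. It lies in the image of $\Phi$. On the third axis it splits into
fractional branes,
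\[
\sO_{(0,0,\lambda)}=\bigoplus_k\sF_k(\lambda)\,,\qquad \dim\sF_k(\lambda)=\alpha_k\,.
\]
We write $\sF_k=\sF_k(0)$, which is nilpotent. The simple graded modules correspond to the
$\sF_k(\lambda)$ and to the $\sO_\xi$ with $(\xi_1,\xi_2)\ne0$.

The central element $v$ acts by different scalars on $\mathsf D_i$ and on $\sF_k(1)$. So
$C(\mathsf D_i,\sF_k(1))$ is exact, which gives
$\chi_{\mathsf Q}(e_i,\alpha_k)=\chi_{\mathsf Q}(\alpha_k,e_i)$. Consequently
\begin{equation}\label{central}
q^d*q^{d'}=q^{d'}*q^d=q^{d+d'}\qquad\text{whenever $d$ is balanced.}
\end{equation}

\paragraph{An adapted stability condition.}
As in the construction of partial resolutions of dimer models \cite{IU}, we choose a stability
parameter which favors the null arrows being invertible. Take $\epsilon_a>0$ linearly independent over
$\Q$ and set
\begin{equation}\label{thetaz}
\theta_z(d)=\sum_{a\ \mathrm{null}}\epsilon_a\,(d_{s(a)}-d_{t(a)})\,.
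\end{equation}
By Lemma~\ref{ff}, $\theta_z(d)=0$ exactly when $d$ is balanced. Let $\mathcal S$ be the abelian
category of semistable $\sA$-modules of slope zero. Its simple objects are the stable ones.

On a submodule of $\Phi(U)$ the null arrows are injective. So it has $\theta_z\le0$, with equality
only if it comes from a submodule of $U$. Hence $\Phi$ maps into $\mathcal S$ and sends simple modules
to stable ones.

The next lemma shows that the $\sF_k$ generate a direct factor of the relevant part of $\mathcal S$.
Its use of the family $\sO_\xi$ is modelled on \cite{BKR}. We need two facts from commutative algebra.
\begin{itemize}
\item[(C1)] A generically exact complex of based free modules over a polynomial ring has a
determinant. This is a rational function, which is regular, nonzero and computed on the fiber wherever
the complex is exact. Its order along a prime divisor is, up to a sign convention, the alternating sum
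of the generic lengths of the cohomology \cite[Appendix A]{GKZ}.
\item[(C2)] Consider a complex of vector bundles in degrees $0,\dots,3$ whose cohomology has finite
support. On a smooth threefold only $H^3$ can be nonzero, and on a smooth fourfold the complex is
exact. This follows from the acyclicity lemma and the Auslander--Buchsbaum formula.
\end{itemize}

\begin{lemma}\label{block}
\begin{itemize}
\item[(a)] Let $E\in\mathcal S$ be stable, nilpotent, and not isomorphic to any $\sO_\xi$ with
$\xi\ne0$. Then $\Ext^\bullet(E,\sO_\xi)=0$ for all $\xi\ne0$. If $E$ is none of the $\sF_k$, this
also holds for $\xi=0$.
\item[(b)] Every iterated extension of the $\sF_k$ is in the image of $\Phi$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For any nilpotent $E$, regard $C(E,\sO_\xi)$ as a complex $C_E$ of free $\C[\xi]$-modules. It is
exact where $\xi_3\ne0$, because $v$ is central. Let $o(E)$ be the order of its determinant along the
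plane $\xi_3=0$. By (C1) it is additive in exact sequences, so it is a linear function of $\dim E$.

Consider $C(\sF_k(\lambda),\sO_\xi)$ as a complex on $\C^4$. The element $v$ and the central element of
weight $\kappa$ act on the first module by $\lambda$ and $0$, and on the second by $\xi_3$ and
$\xi_1\xi_2\xi_3$. So the complex is exact outside the locus $\lambda-\xi_3=\xi_1\xi_2\xi_3=0$, which
has codimension two. Its determinant is therefore a nonzero constant. Restricting to $\lambda=0$ gives
$o(\sF_k)=0$. Hence $o(E)=0$ for every balanced nilpotent $E$.

Let $E$ be as in the statement, and let $\xi$ be a point with $\xi_3=0$ at which vanishing is claimed.
Then $\sO_\xi$ is a sum of stable objects different from $E$, so there are no morphisms in either
direction. By (T3), $\Ext^0(E,\sO_\xi)$ and $\Ext^3(E,\sO_\xi)$ vanish. Near $\xi$ the complex $C_E$ is
thus quasi-isomorphic to a square matrix in degrees $1$ and $2$. Its determinant has no zeros off the
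plane $\xi_3=0$, and has order $o(E)=0$ along it. So the matrix is invertible.

(b) By (a) and (C2), the only cohomology of $C_{\sF_k}$ is a module $H$ in degree three, supported at
the origin. Let $N$ be a finite dimensional $\C[\xi]$-module supported at the origin, and let
$\widetilde N$ be the graded module with a copy of $N$ in each degree. Then
$C(\sF_k,\Phi\widetilde N)=C_{\sF_k}\otimes N$. If $\mathfrak m$ is the ideal of the origin, (T3) and
Lemma~\ref{ff} give
\[
\dim H\otimes N=\dim\Hom(\Phi\widetilde N,\sF_k)=\dim N/\mathfrak mN\,.
\]
Taking $N=\C[\xi]/\mathfrak m^n$ with $n$ large shows that $H=\C$. Therefore, for every $N$,
\[
\dim\Ext^1_\sA(\sF_k,\Phi\widetilde N)=\dim\mathrm{Tor}_2^{\C[\xi]}(\C,N)
=\dim\Ext^1_{\C[\xi]}(\C,N)\,.
\]
By the Koszul resolution, the last number is also the dimension of the corresponding $\Ext^1$ group of
graded modules. An exact and fully faithful functor is injective on $\Ext^1$, so $\Phi$ is bijective on
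these groups. Any graded module $U$ is a direct summand of $\widetilde U$. Hence, for $U$ supported at
the origin, every extension $0\to\Phi(U)\to E\to\sF_k\to0$ comes from graded modules. Induction on the
length finishes the proof.
\end{proof}

\subsection{Toric action and fixed points}

Let $Z_i$ be the part of $\sZ^{\theta_z}_{e_i}$ supported on balanced vectors. Let $\Omega^z$ be the
series \eqref{thimm} with $u_k=q^{\alpha_k}$ and with the weights $\tau_r$ of Section 4.1.

\begin{proposition}\label{split}
We have $Z_i=\sP_{e_i}[\Omega^z]\cdot Z''_i$, where $Z''_i$ is regular at $t_z$.
\end{proposition}

\begin{proof}
Let $\M$ be the union of the $\M^{\theta_z}(d,e_i)$ over balanced $d$. Its points are the objects
$E\in\mathcal S$ together with a vector of $E_i$ which lies in no proper subobject of $E$ in
$\mathcal S$.

\emph{Step 1: fixed modules split.}
By Lemma~\ref{ff} the isomorphism class of $\sO_\xi$ determines $\xi_1^K$ and $\xi_2^K$. So it has an
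infinite $\T_z$-orbit if $(\xi_1,\xi_2)\ne0$. The torus permutes the finitely many stable factors of a
fixed module, so no such $\sO_\xi$ is a stable factor of a module $E$ in $\M^{\T_z}$.

If moreover $v$ is nilpotent on $E$, then $E$ is nilpotent and Lemma~\ref{block}(a) applies to all its
stable factors. Recall that $\sO_0=\bigoplus_k\sF_k$. We obtain a unique decomposition
\begin{equation}\label{EE}
E=E'\oplus E'',\qquad\Ext^\bullet(E',E'')=0=\Ext^\bullet(E'',E')\,,
\end{equation}
where all stable factors of $E'$, and none of $E''$, are among the $\sF_k$. By Lemma~\ref{block}(b),
$E'=\Phi(U)$ for a graded module $U$.

\emph{Step 2: the complementary locus is compact.}
Let $\N\subset\M^{\T_z}$ be the locus where $\Hom(E,\sO_{(0,0,\lambda)})=0$ for all $\lambda\in\C$. If
$v$ has an eigenvalue $\lambda\ne0$, its generalized eigenspace is a summand in the image of $\Phi$,
and by Step 1 it has a quotient $\sF_k(\lambda)$. So $\N$ is the locus where $v$ is nilpotent and
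$E'=0$.

The pairs $(E,\lambda)$ with $\Hom(E,\sO_{(0,0,\lambda)})\ne0$ form a closed subset of the spectral
cover $\det(v-\lambda)=0$. This cover is finite over $\M^{\T_z}$, so $\N$ is open.

To see that $\N$ is closed, map a smooth curve $\Sigma$ to $\M^{\T_z}$ so that all points except one
point $b$ land in $\N$. Then $v$ is nilpotent at $b$ too. By Lemma~\ref{block}(a), the complex
$C(E,\sO_\xi)$ on $\Sigma\times\C^3$ is exact away from $(b,0)$. By (C2) it is exact everywhere, so $b$
lands in $\N$.

For each $d$ the scheme $\N$ is closed in the nilpotent locus, hence proper. Let $Z''_i$ be the
contribution of $\N^\T$ to $Z_i$. By Lemma~\ref{poles}(a) it is regular at $t_z$.

\emph{Step 3: the contributions multiply.}
Consider a point of $\M^\T$. The summands in \eqref{EE} have no stable factor in common, so every
subobject of $E$ splits accordingly. Thus $E$ is stable as a framed module if and only if both summands
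are, with the two components of the framing vector. By uniqueness both summands are $\T$-fixed.

For $E'=\Phi(U)$ stability means that the vector generates $U$. So $E'$ is a fixed point of the orbifold
Hilbert scheme, that is, a colored plane partition $\pi$. By Lemmas~\ref{ff} and \ref{block}(b), the
first order deformations of $E'$ are those of $U$. Hence $\M$ and the Hilbert scheme have the same
Zariski tangent space at $\pi$. This space has no trivial weight, so $\pi$ is a reduced isolated point
of $\M^\T$ and has the same contribution in both problems.

By the vanishing in \eqref{EE}, a deformation of $E$ over an Artinian base splits uniquely into
deformations of $E'$ and $E''$. So the direct sum map
\[
\bigsqcup_\pi\,\{\pi\}\times\N^\T\longrightarrow\M^\T
\]
is bijective and \'etale, hence an isomorphism. The cross terms in \eqref{Tvir} are exact complexes.
Therefore, for a component $F$ of $\N^\T$,
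\[
T^\vir|_{\{\pi\}\times F}=T^\vir_\pi+T^\vir|_F
\]
in equivariant K-theory.

By virtual localization \cite{FG,Qu}, a fixed component contributes
\[
\chi\Big(F,\ \frac{\mathcal O_F^\vir\otimes\mathcal K_\vir^{1/2}}{\Lambda_{-1}(N^\vir)^*}\Big)\,.
\]
The virtual structure sheaf of a projective scheme depends only on the scheme and on the K-theory class
of its perfect obstruction theory \cite{To}. The square root is determined by $T^\vir$ up to a torsion
line bundle, which does not affect the Euler characteristic. So the contribution of $\{\pi\}\times F$
is the product of those of $\pi$ and $F$. The sum over $\pi$ is $\sP_{e_i}[\Omega^z]$ by \eqref{thimm}.
\end{proof}

\subsection{The full partition function}

For each side let $\Delta_z$ be the series $\Delta_{K_z}$ in the variables $u_k=q^{\alpha^z_k}$. We
define
\begin{equation}\label{Ominf}
\Omega^\infty=\sum_z\frac{[\kappa/t_z]}{[t_z]}\,\Delta_z
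+(1-g)(\kappa^{1/2}+\kappa^{-1/2})\sum_{n\ge1}q^{n\delta}.
\end{equation}
The second term is a normalization. By \eqref{OmY} it makes the coefficient of $q^{n\delta}$ equal to
$\Omega_Y$.

\begin{theorem}\label{main}
For every consistent brane tiling,
\begin{equation}\label{Ufact}
\cU=\PE\big(\Omega^\infty/[\kappa]\big)\cdot\cU^c,
\end{equation}
where the coefficients of $\cU^c$ depend only on $\kappa$. For every framing $\bw$ and every $\theta$,
\begin{equation}\label{Zfact}
\sZ^\theta_\bw=\sP^\theta_\bw[\Omega^\infty]\cdot\sZ^{\theta,c}_\bw\,,\qquad
\sZ^{\theta,c}_\bw\in\Z[\kappa^{\pm1/2}][[q]]\,.
\end{equation}
\end{theorem}

\begin{proof}
Put $\mathcal E=\PE(\Omega^\infty/[\kappa])$ and $\cU^c=\cU/\mathcal E$. By \eqref{central}, $\mathcal E$
is central and multiplication by it is the ordinary product. By Lemma~\ref{poles}(b), $\cU^c$ is bounded
and is regular at every $m$ other than the $t_z^{\pm1}$.

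Fix a side $z$ and factor $\cU=\cU_{>0}*\cU_0*\cU_{<0}$ with respect to $\theta_z$. The part of a module
on which $v_z$ is invertible is a balanced direct summand. A semistable module of nonzero slope has no
such summand other than zero. So $\cU_{>0}$ and $\cU_{<0}$ are regular at $t_z$ by
Lemma~\ref{poles}(c).

Put $\mathcal E^z=\PE(\Omega^z/[\kappa])$, which is also central. It satisfies
\[
\mathcal E^z(\kappa^{-e_i/2}q)=\sP_{e_i}[\Omega^z]\;\mathcal E^z(\kappa^{e_i/2}q)\,.
\]
By Proposition~\ref{split}, the series $\cU_0/\mathcal E^z$ solves \eqref{rec} with $Z''_i$ in place of
$Z_i$. It is therefore regular at $t_z$. The terms containing $\phi(t_z)$ cancel in
$\Omega^z-\Omega^\infty$, so $\mathcal E^z/\mathcal E$ is regular at $t_z$ as well. Hence so is
\[
\cU^c=(\mathcal E^z/\mathcal E)\cdot\cU_{>0}*(\cU_0/\mathcal E^z)*\cU_{<0}\,.
\]
Rigidity now proves \eqref{Ufact}.

Let $\theta$ be arbitrary. By induction on $|d|$, a series with constant term one factors uniquely into
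two such series, the first with its other terms in $\theta>0$ and the second with its terms in
$\theta\le0$. Applying this to $\mathcal E$ and $\cU^c$ gives
$\cU_{\le0}=\mathcal E_{\le0}\,\cU^c_{\le0}$. Then \eqref{framed} yields \eqref{Zfact}, with
\[
\sZ^{\theta,c}_\bw=\cU^c_{\le0}(\kappa^{-\bw/2}q)*\cU^c_{\le0}(\kappa^{\bw/2}q)^{-1}.
\]

It remains to prove integrality. Consider the ring generated by $\Z[\sL][\kappa^{1/2}]$ and the
$(1-w)^{-1}$ with $w\notin\kappa^\Z$. Since $\M^{\T_\kappa}$ is proper, the proof of
Lemma~\ref{poles}(a) shows that it contains the coefficients of $\sZ^\theta_\bw$. By the $q$-binomial
theorem it contains those of $\sP^\theta_\bw[\Omega^\infty]^{-1}$. An element of this ring which depends
only on $\kappa$ lies in $\Z[\kappa^{\pm1/2}]$, as one sees by clearing denominators and comparing leading
terms along a generic one-parameter subgroup of $\T_\kappa$.
\end{proof}

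\subsection{Refined limits}

Along a generic one-parameter subgroup of $\T_\kappa$, a pyramid partition contributes
$(-\kappa^{1/2})^{\mathrm{Ind}}$ in the limit. Here $\mathrm{Ind}$ is the number of tangent weights which
go to zero minus the number which go to infinity. By Theorem~\ref{main} the limit of the partition
function is
\begin{equation}\label{lim}
\lim\sZ_{e_i}=\sP_{e_i}[\lim\Omega^\infty]\cdot\sZ^c_{e_i}\,.
\end{equation}
Thus one refined limit determines the full index.

Let $\sZ^{\mathrm{coh}}_i$ be the generating series of the compactly supported vanishing cycle cohomology
of the spaces $\M(d,e_i)$. We include the sign $(-1)^{d_i}$ and write the square root of the Tate motive
of \cite{De} as $\mathbb L^{1/2}=-\kappa^{1/2}$. In this notation \cite[Theorem 1.1(ii)]{De} reads
\begin{equation}\label{desc}
\sZ^{\mathrm{coh}}_i=\sP_{e_i}\Big[-[\kappa]\Big((\kappa-1)\sum_{n\ge1}q^{n\delta}
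+\sum_{z:\ t_z\to\infty}\Delta_z\Big)\Big]\cdot\lim\sZ_{e_i}\,.
\end{equation}
We use it for the tilings considered there, which include all those of Section 5.

Let $\Delta_z^{\mathrm{re}}$ be $\Delta_z$ without its terms $q^{n\delta}$, and let $b=\sum_zK_z$. Insert
\eqref{lim} in \eqref{desc} and use $\phi(\infty)-[\kappa]=\phi(0)=-\kappa^{1/2}$. The dependence on the
limit cancels and we find
\begin{equation}\label{coh}
\sZ^c_{e_i}=\sZ^{\mathrm{coh}}_i\cdot\sP_{e_i}\Big[\kappa^{1/2}\sum_z\Delta^{\mathrm{re}}_z
+\big(\kappa^{3/2}+(b+g-3)\kappa^{1/2}+g\kappa^{-1/2}\big)\sum_{n\ge1}q^{n\delta}\Big]\,.
\end{equation}
So the K-theoretic and cohomological partition functions differ by an explicit plethystic exponential.

\section{The conifold and orbifold singularities}

We now turn to examples, beginning with those for which $\sZ^c$ has a closed form.

\subsection{Singularities without compact divisors}

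\paragraph{Geometry and representation theory.}
The singularities with $g=0$ are the generalized conifolds $x_1x_2=x_3^{N_0}x_4^{N_1}$ and the orbifold
$\C^3/\Z_2\times\Z_2$. Their quivers are symmetric, so $*$ is the ordinary product.

For a generalized conifold we take any of the quivers of \cite{MN}. It has $N=N_0+N_1$ nodes on a circle,
and neighboring nodes are joined by a pair of opposite arrows. The product of a pair is $x_3$ for $N_0$ of
these links and $x_4$ for the others. A node between two links of the same type carries a loop, equal to
the other variable. Here $b=N+2$.

A positive real root is a sum $e_k+\dots+e_l$ of consecutive nodes whose length is not divisible by $N$.
We call it \emph{even} if the two links which bound it have the same type, and \emph{odd} otherwise. This
is the parity of the number of its nodes without a loop. For $v_z=x_4$ the colors are the arcs between
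consecutive links of type $x_3$, and conversely. The sides with $v_z=x_1,x_2$ have $K_z=1$.

For $\C^3/\Z_2\times\Z_2$ we take the McKay quiver, with nodes $0,1,2,3$. The arrows of weight $t_r$ join
$0$ to $r$, and join the two remaining nodes to each other. There are three sides, with $t_z=t_r^2$ and
$K_z=2$, so $b=6$. The two colors are $\{0,r\}$ and its complement. For $n\ge0$ and $i\ne j$ we call the
vectors $e_i+e_j+n\delta$ \emph{even}, and the vectors $e_i+n\delta$ and $(n+1)\delta-e_i$ \emph{odd}.

In both cases $\sum_z\Delta^{\mathrm{re}}_z$ contains each even vector exactly once, and nothing else.

\paragraph{BPS partition function.}
The unframed motivic series is computed in \cite[Theorem 0.1]{MN} for generalized conifolds, following
\cite{MMNS}, and in the main theorem of \cite{MR2} for $\Z_2\times\Z_2$. It equals
$\PE(-\Omega^{\mathrm{coh}}/[\kappa])$, where
\begin{equation}\label{mot}
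\Omega^{\mathrm{coh}}=\sum_{d\ \mathrm{odd}}q^d-\kappa^{1/2}\sum_{d\ \mathrm{even}}q^d
-\big(\kappa^{3/2}+(b-3)\kappa^{1/2}\big)\sum_{n\ge1}q^{n\delta}.
\end{equation}
The motivic series specializes to the cohomological one, and the relation between framed and unframed
series gives $\sZ^{\mathrm{coh}}_i=\sP_{e_i}[\Omega^{\mathrm{coh}}]$; see \cite[Sections 1 and 2.1]{De}.

\begin{theorem}\label{closed}
For every generalized conifold and for $\C^3/\Z_2\times\Z_2$, with any framing $\bw$ and any $\theta$,
\[
\sZ^\theta_\bw=\PE\Big(-\sum_{\theta(d)\le0}\frac{[\kappa^{\bw\cdot d}]}{[\kappa]}\,\Omega_d\,q^d\Big),
\qquad
\Omega_d=\begin{cases}
\Omega_Y & d=n\delta,\ n\ge1,\\
{[\kappa/t_z]}/{[t_z]} & q^d\text{ occurs in }\Delta_z^{\mathrm{re}},\\
1 & d\text{ odd},\\
0 & \text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
Let $\Omega^c=\sum_{d\ \mathrm{odd}}q^d$. By \eqref{coh} and \eqref{mot},
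$\sZ^c_{e_i}=\sP_{e_i}[\Omega^c]$ for every node $i$. The recursion \eqref{rec} has at most one solution
with constant term one, so $\cU^c=\PE(\Omega^c/[\kappa])$. Insert this in \eqref{Ufact} and apply
\eqref{framed}.
\end{proof}

\subsection{The noncommutative conifold}

Here $N_0=N_1=1$, and the arrows are $a_1,a_2$ from $0$ to $1$ and $b_1,b_2$ from $1$ to $0$. All the real
roots $(n,n\pm1)$ are odd. By \eqref{t45}, Theorem~\ref{closed} gives
\begin{equation}
\sZ_{e_0}=\PE\,\frac{q_1+q_1^{-1}+\Omega_Y}{[t_4][t_5]}\,,\qquad
\Omega_Y=\phi(t_{a_1}t_{b_1})\,\phi(t_{a_1}t_{b_2})\,\phi(t_{a_2}/t_{a_1})+(a_1\leftrightarrow a_2)\,.
\end{equation}
This is Conjecture 1 of \cite{C}.

The other chambers are obtained by dropping roots. For $\theta(d)=(1+\epsilon)d_0-d_1$ with $\epsilon>0$,
only the roots $(n,n+1)$ with $n\le1/\epsilon$ remain. As $\epsilon\to0$ the partition function tends to
$\PE\big(q_1/([t_4][t_5])\big)$, the reduced large radius series discussed in \cite{C}.

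\subsection{The case $\C^3/\Z_2\times\Z_2$}

Let $Q=q_1q_2q_3$. Theorem~\ref{closed} gives
\begin{equation}
\sZ_{e_0}=\PE\,\frac1{[t_4][t_5]}\Big(\Omega_Y
+\sum_{r=1}^3\phi(t_r^2)\Big(\frac Q{q_r}+\frac{q_r}Q\Big)
+\sum_{r=1}^3\Big(q_r+\frac1{q_r}\Big)+Q+\frac1Q\Big)\,.
\end{equation}
By \eqref{OmY}, the function $\Omega_Y=2\sum_r\phi(t_r^2)+\kappa^{1/2}+\kappa^{-1/2}$ is the sum over the
four charts of a resolution. This is the formula conjectured in Section 5.4 of \cite{C}.

\subsection{The $\C^3/\Z_3$ orbifold}

For an isolated singularity every $K_z$ equals one, so $\Omega^\infty=\Omega_Y\sum_nq^{n\delta}$.
Theorem~\ref{main} then says that
\begin{equation}
\sZ_{e_i}=\PE\Big(\frac{\Omega_Y}{[t_4][t_5]}\Big)\cdot\sZ^c_{e_i}(\kappa)\,.
\end{equation}
The first factor is the K-theoretic Donaldson--Thomas series of points on $Y$ \cite{Ok}. It carries all the
dependence on the toric parameters other than $\kappa$.

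For $\C^3/\Z_3$ we have $g=1$ and $t_z=t_r^3$, so
\[
\Omega_Y=\phi(t_1^3)+\phi(t_2^3)+\phi(t_3^3)\,.
\]
In degrees one to three the nonempty moduli spaces have $d=(1,0,0)$, $(1,1,0)$, $(1,2,0)$ and $(1,1,1)$.
They are a point, two copies of $\mathbb P^2$, and $Y$. Hence
\[
\sZ^c_{e_0}=1-q_0-(\kappa+1+\kappa^{-1})(q_0q_1+q_0q_1^2)+O(q^4)\,,
\]
in agreement with the expansion in Section 5.5 of \cite{C}.

\section{Discussion}

The dependence of the index on the toric parameters comes entirely from the noncompact lines of the
threefold, and each line contributes as it would in $\C^2/\Z_K\times\C$. The only partition function used as
input for Theorem~\ref{main} is Thimm's. Theorem~\ref{closed} also uses the refined computations of
\cite{De,MN,MR2}.

Some problems are left open.
\begin{itemize}
\item With compact divisors we have no closed formula for $\sZ^c$. By \eqref{coh}, finding one is equivalent
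to computing the cohomological invariants, for which \cite{De} gives a conjectural description by attractor
invariants.
\item Proposition~\ref{wc} holds for any positively graded quiver with homogeneous superpotential, but
Section 4 uses the toric structure. One may hope for a similar factorization for non-toric singularities,
with ADE root systems along the singular lines.
\item Our argument starts from \eqref{chiy}, which expresses the index as the $\chi_y$-genus of a smooth
variety. We do not have such an expression for fourfolds, and we do not prove the fourfold conjectures of
\cite{CKM,ST}.
\end{itemize}

\begin{thebibliography}{99}\small

\bibitem{Ar} N.~Arbesfeld, ``K-theoretic Donaldson--Thomas theory and the Hilbert scheme of points on a
surface,'' arXiv:1905.04567.

\bibitem{Bo} R.~Bocklandt, ``A dimer ABC,'' Bull. London Math. Soc. \textbf{48} (2016).

\bibitem{BKR} T.~Bridgeland, A.~King and M.~Reid, ``The McKay correspondence as an equivalence of derived
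categories,'' J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem{Br} N.~Broomhead, ``Dimer models and Calabi--Yau algebras,'' Mem. Amer. Math. Soc. \textbf{215}
(2012).

\bibitem{CKM} Y.~Cao, M.~Kool and S.~Monavari, ``A Donaldson--Thomas crepant resolution conjecture on
Calabi--Yau 4-folds,'' Trans. Amer. Math. Soc. \textbf{376} (2023).

\bibitem{C} M.~Cirafici, ``On the M2--brane index on noncommutative crepant resolutions,''
arXiv:2111.01102.

\bibitem{Da} B.~Davison, ``Consistency conditions for brane tilings,'' J. Algebra \textbf{338} (2011).

\bibitem{De} P.~Descombes, ``Cohomological DT invariants from localization,'' J. London Math. Soc.
\textbf{106} (2022), arXiv:2106.02518.

\bibitem{ER} J.~Engel and M.~Reineke, ``Smooth models of quiver moduli,'' Math. Z. \textbf{262} (2009).

\bibitem{FG} B.~Fantechi and L.~G\"ottsche, ``Riemann--Roch theorems and elliptic genus for virtually smooth
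schemes,'' Geom. Topol. \textbf{14} (2010).

\bibitem{FMR} N.~Fasola, S.~Monavari and A.~T.~Ricolfi, ``Higher rank K-theoretic Donaldson--Thomas theory
of points,'' Forum Math. Sigma \textbf{9} (2021), arXiv:2003.13565.

\bibitem{GKZ} I.~Gelfand, M.~Kapranov and A.~Zelevinsky, \emph{Discriminants, Resultants and
Multidimensional Determinants}, Birkh\"auser, 1994.

\bibitem{IU} A.~Ishii and K.~Ueda, ``Dimer models and the special McKay correspondence,'' Geom. Topol.
\textbf{19} (2015).

\bibitem{KM} I.~Karpov and M.~Moreira, ``Generalized K-theoretic invariants and wall-crossing via
non-abelian localization,'' arXiv:2512.22360.

\bibitem{KN} T.~Kimura and G.~Noshita, ``Gauge origami of the conifold $\times\,\C$,'' arXiv:2609.23556.

\bibitem{Ki} A.~King, ``Moduli of representations of finite dimensional algebras,'' Quart. J. Math.
\textbf{45} (1994).

\bibitem{KS} M.~Kontsevich and Y.~Soibelman, ``Stability structures, motivic Donaldson--Thomas invariants
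and cluster transformations,'' arXiv:0811.2435.

\bibitem{KLT} N.~Kuhn, H.~Liu and F.~Thimm, ``Wall-crossing for invariants of equivariant 3CY categories,''
arXiv:2512.23012.

\bibitem{MMNS} A.~Morrison, S.~Mozgovoy, K.~Nagao and B.~Szendr\H oi, ``Motivic Donaldson--Thomas invariants
of the conifold and the refined topological vertex,'' Adv. Math. \textbf{230} (2012), arXiv:1107.5017.

\bibitem{MN} A.~Morrison and K.~Nagao, ``Motivic Donaldson--Thomas invariants of toric small crepant
resolutions,'' Algebra Number Theory \textbf{9} (2015), arXiv:1110.5976.

\bibitem{Mo} S.~Mozgovoy, ``Wall-crossing formulas for framed objects,'' Quart. J. Math. \textbf{64} (2013).

\bibitem{MR1} S.~Mozgovoy and M.~Reineke, ``On the noncommutative Donaldson--Thomas invariants arising from
brane tilings,'' Adv. Math. \textbf{223} (2010), arXiv:0809.0117.

\bibitem{MR2} S.~Mozgovoy and M.~Reineke, ``Donaldson--Thomas invariants for 3-Calabi--Yau varieties of
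dihedral quotient type,'' arXiv:2104.13251.

\bibitem{NN} K.~Nagao and H.~Nakajima, ``Counting invariant of perverse coherent sheaves and its
wall-crossing,'' Int. Math. Res. Not. (2011), arXiv:0809.2992.

\bibitem{NO} N.~Nekrasov and A.~Okounkov, ``Membranes and sheaves,'' Algebr. Geom. \textbf{3} (2016),
arXiv:1404.2323.

\bibitem{Ok} A.~Okounkov, ``Lectures on K-theoretic computations in enumerative geometry,''
arXiv:1512.07363.

\bibitem{Qu} F.~Qu, ``Virtual pullbacks in K-theory,'' Ann. Inst. Fourier \textbf{68} (2018).

\bibitem{Re} M.~Reineke, ``The Harder--Narasimhan system in quantum groups and cohomology of quiver
moduli,'' Invent. Math. \textbf{152} (2003).

\bibitem{ST} R.~J.~Szabo and M.~Tirelli, ``Instanton counting and Donaldson--Thomas theory on toric
Calabi--Yau four-orbifolds,'' arXiv:2301.13069.

\bibitem{Sz} B.~Szendr\H oi, ``Non-commutative Donaldson--Thomas theory and the conifold,'' Geom. Topol.
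\textbf{12} (2008), arXiv:0705.3419.

\bibitem{Te} C.~Teleman, ``The quantization conjecture revisited,'' Ann. of Math. \textbf{152} (2000).

\bibitem{TW} C.~Teleman and C.~Woodward, ``The index formula for the moduli of $G$-bundles on a curve,''
Ann. of Math. \textbf{170} (2009).

\bibitem{Th} F.~Thimm, ``K-theoretic Donaldson--Thomas theory of $[\C^2/\mu_r]\times\C$ and
factorization,'' arXiv:2404.15820.

\bibitem{To} R.~P.~Thomas, ``A K-theoretic Fulton class,'' arXiv:1810.00079.

\bibitem{Tn} R.~W.~Thomason, ``Une formule de Lefschetz en K-th\'eorie \'equivariante alg\'ebrique,''
Duke Math. J. \textbf{68} (1992).

\end{thebibliography}
\end{document}
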